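\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\euc}{\mathfrak{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\e}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}_\g}
\newcommand{\dV}{\,d\!\operatorname{Vol}_\g}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

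\title{A Short Proof of Variational Convergence for Discrete Incompatible Elastic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupferman and Maor showed that nearest-neighbor energies on hexagonal lattices, drawn on a Riemannian surface by means of a flat symmetric connection, $\Gamma$-converge to a continuum energy of incompatible elasticity. We give a short, self-contained proof of their theorem. It quotes no lower-semicontinuity or relaxation theorem, and it uses no rigidity estimate. The lower bound comes from testing the cell formula for the quasiconvex envelope on a small disc around every point and applying Fubini's theorem. The upper bound comes from the same formula and a Vitali covering.
\end{abstract}

\tableofcontents

\section{Introduction}

In incompatible elasticity, the lengths that a body would adopt if it could are recorded by a Riemannian metric $\g$ on a manifold $\M$. A configuration $F:\M\to\R^2$ pays for failing to realize these lengths, through an energy density that vanishes exactly when
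\begin{equation}\label{eq:well}
dF\in\SO(\g,\euc),
\end{equation}
the bundle of orientation-preserving isometries from the tangent planes of $\M$ to the Euclidean plane. When $\g$ is curved, no configuration satisfies \eqref{eq:well} everywhere, and the body is stressed even when it is not loaded.

Kupferman and Maor \cite{KM18} obtained such an energy from a system of particles. A flat symmetric connection lays out a lattice of spacing $\e$ on $\M$. Bonds resist changes of length, and triangles resist changes of signed area. As $\e\to0$, the energies $\Gamma$-converge to the integral of the quasiconvex envelope $QW$ of an explicit density $W$. The purpose of this paper is to prove that theorem with as little machinery as possible.

\paragraph{Description of main results}
We prove the $\Gamma$-convergence theorem \cite[Theorem~4.1]{KM18} in full (Theorem~\ref{thm:main}). There are three steps.
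\begin{enumerate}
\item In coordinates adapted to the lattice, the discrete energy is the integral of $W$ with seven coefficients perturbed by $O(\e)$ (Lemma~\ref{lem:coeff}).
\item The cell formula for $QW$ is tested, at every point $x$, with a cut-off of $F_\e-F$ on a small disc centered at $x$. Integration over $x$ gives the lower bound (Lemma~\ref{lem:lower}).
\item Almost optimal test functions for the same formula are placed on disjoint small discs. This gives the upper bound (Lemma~\ref{lem:upper}), and also proves the formula.
\end{enumerate}
The only outside facts needed are from basic real analysis: Lebesgue points, Vitali's covering theorem, continuity of translations and weak compactness in $L^2$, and density of smooth maps in $W^{1,2}$. We also recover the convergence of minimizers and, by a separate short argument, the rigidity of the limit (Propositions~\ref{prop:min} and~\ref{prop:rigid}).

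\paragraph{Comparison with previous results}
The model and the statements are those of \cite{KM18}. So is the plan of interpolating affinely and then relaxing an integral, which Lewicka and Ochoa \cite{LO15} had used for square lattices in a coordinate chart. The proof in \cite{KM18} develops the calculus of the exponential map of the connection, and bounds $W$ below by the squared distance to $\SO(\g,\euc)$ through five lemmas of linear algebra. It then invokes compactness for $\Gamma$-convergence, a lemma of Le Dret and Raoult \cite{LR95}, and the lower-semicontinuity and relaxation theorems of Acerbi and Fusco \cite{AF84}. None of these is used here. Cesana and van Meurs \cite{CvM21} treat a Euclidean variant, with a disclination, using only growth and Lipschitz bounds on the density, as we do. They quote lower semicontinuity and relaxation from \cite{Dac08}.

The conclusions of Lemmas~\ref{lem:lower} and~\ref{lem:upper} are classical, and the cell formula is Dacorogna's \cite[Theorem~6.9]{Dac08}. Testing quasiconvexity with a cut-off goes back to Morrey \cite{Mor52}, and combining it with a Lipschitz estimate is as in Marcellini \cite{Mar85}. The Vitali construction is standard; see for instance \cite{BFM98}. Known proofs of lower semicontinuity use maximal functions \cite{AF84}, a partition into cubes with De Giorgi's slicing \cite{Mar85}, blow-up \cite{FM92}, or Young measures \cite{Kal97}; see also \cite{FM14}, and \cite{CLM26} for manifolds. Integrating over the center of the disc replaces these devices. Every point lies in the cut-off layer of only a small fraction of the discs containing it, so concentration of energy needs no separate treatment. Averaging over translations is a familiar idea, but we know of no reference for this use of it.

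\paragraph{Structure of the paper}
Section~\ref{sec:prelim} introduces lattice coordinates. Section~\ref{sec:model} recalls the model and writes its energy as an integral. Section~\ref{sec:Gamma} contains the theorem and its proof. Section~\ref{sec:limit}, on which the theorem does not depend, treats rigidity, and Section~\ref{sec:discussion} comments on the scope of the argument.

\section{Flat symmetric connections and lattice coordinates}\label{sec:prelim}

Let $\M$ be a compact smooth surface, homeomorphic to a closed disc, with a Riemannian metric $\g$, its distance $d$, and a flat symmetric connection $\nabla$. Fix a $\nabla$-parallel frame $(\fa,\fb)$, which orients $\M$, and put $\fc=-\fa-\fb$. The letter $\fu$ ranges over $\fa,\fb,\fc$.

We have $[\fa,\fb]=\nabla_\fa\fb-\nabla_\fb\fa=0$, so the dual coframe is closed. As $\M$ is simply connected, this coframe is the differential of a smooth map $\chi:\M\to\R^2$. The map $\chi$ need not be injective, but it is a chart near every point. In these charts $\fa=(1,0)$, $\fb=(0,1)$, and $\nabla$-geodesics are straight lines.

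We identify a linear map $A:T_p\M\to\R^2$ with the matrix whose columns are $A\fa$ and $A\fb$. We write $|A|$ for the Frobenius norm of this matrix and $DF$ for the matrix of $dF$. With $\nu=|\fa\wedge\fb|_\g$, the area element is $\nu\,dx$ and the intrinsic determinant of $A$ is $\det A/\nu$. By compactness, Sobolev norms computed with $\g$ and with the frame are equivalent.

Finally, cover the interior of $\M$ by countably many round coordinate discs $B_i$ whose closures lie in the interior, and set
\begin{equation}\label{eq:pieces}
\Omega_i=B_i\setminus\bigcup_{j<i}\overline{B_j}.
\end{equation}
These open sets are disjoint and cover $\M$ up to a null set. We regard each as a subset of $\R^2$.

\section{Discrete elastic model}\label{sec:model}

We recall the model of \cite[Section~3]{KM18}. Throughout, $\e$ is small, and $C,c>0$ denote constants independent of $\e$ and of the point of $\M$.

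\subsection{Triangulation}

A lattice triangle is a subset of $\M$ that $\chi$ maps diffeomorphically onto a triangle with vertices
\[
p,\qquad q=p\pm\e\fa,\qquad r=q\pm\e\fb\qquad\text{(equal signs)}.
\]
Its sides are parallel to $\fa,\fb,\fc$. Let $\K_\e$ be a triangulation of a set $\M_\e\subset\M$ by lattice triangles, with vertex set $V_\e$. In \cite{KM18} the triangulation is maximal, so that it omits only a boundary layer of width $O(\e)$. All we retain of this is that
\begin{equation}\label{eq:exhaust}
\text{each compact subset of the interior of $\M$ lies in $\M_\e$ for all small $\e$.}
\end{equation}
In particular, $\Vol(\M\setminus\M_\e)\to0$.

\subsection{Discrete energies}

The energy of $f:V_\e\to\R^2$ is
\[
\E_\e(f)=\sum_{\text{edges }pq}\mu_\e(p,q)\,\Phi\Big(\frac{|f(q)-f(p)|}{d(p,q)}\Big)
+\sum_{T=pqr\in\K_\e}\Vol(T)\,\Psi\Big(\frac{\det\big(f(q)-f(p),\,f(r)-f(q)\big)}{\e^2\nu_T}\Big).
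\]
Here $\nu_T$ is the value of $\nu$ at the centroid of $T$, and $\mu_\e(p,q)$ is the $\g$-area of the part of $\M_\e$ for which $pq$ is the unique $d$-nearest edge. The functions $\Phi:[0,\infty)\to[0,\infty)$ and $\Psi:\R\to[0,\infty)$ satisfy
\begin{equation}\label{eq:hyp}
\begin{aligned}
c(t-1)^2\le\Phi(t)&\le C(1+t^2), &\qquad |\Phi(t)-\Phi(s)|&\le C(1+t+s)|t-s|,\\
\Psi(t)&\le C(1+|t|), & |\Psi(t)-\Psi(s)|&\le C|t-s|.
\end{aligned}
\end{equation}
The remaining hypotheses of \cite{KM18} play no role until Section~\ref{sec:limit}.

The \emph{interpolant} of $f$ is the continuous map on $\M_\e$ that equals $f$ on $V_\e$ and is affine, in the coordinates $\chi$, on each triangle. As in \cite{KM18}, $\iota_\e f\in W^{1,\infty}(\M;\R^2)$ denotes an extension of the interpolant, chosen in any way such that
\begin{equation}\label{eq:ext}
\|D\iota_\e f\|_{L^s(\M)}\le C\|D\iota_\e f\|_{L^s(\M_\e)},\qquad s=2,\infty .
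\end{equation}

\subsection{The energy as an integral}

For $\theta=(\rho^\fa,\rho^\fb,\rho^\fc,\ell^\fa,\ell^\fb,\ell^\fc,\sigma)\in(0,\infty)^7$, put
\[
H(\theta,A)=\sum_\fu\rho^\fu\,\Phi\Big(\frac{|A\fu|}{\ell^\fu}\Big)+\Psi\Big(\frac{\det A}{\sigma}\Big).
\]
The continuum density of \cite{KM18} is $W=H(\theta_0,\cdot)$, where the smooth map $\theta_0:\M\to(0,\infty)^7$ is given by
\[
\rho^\fu=\frac{|\fu|_\g}{|\fa|_\g+|\fb|_\g+|\fc|_\g},\qquad \ell^\fu=|\fu|_\g,\qquad\sigma=\nu .
\]

The discrete energy has the same form. An edge that is not a side of $T$ touches $T$ at most in a vertex, and a path to it from $T$ meets a side of $T$. So a point of $T$ has a unique nearest edge exactly when it has a unique nearest side of $T$, and then the two coincide. Define $\theta_\e$ on $T$ as follows: $\rho^\fu_\e$ is the fraction of the area of $T$ whose unique nearest side is the one parallel to $\fu$; $\e\ell_\e^\fu$ is the distance between the endpoints of that side; and $\sigma_\e=\nu_T$. If $F$ is the interpolant of $f$, then the increment of $f$ along that side is $\pm\e\,DF\,\fu$, whence
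\begin{equation}\label{eq:rep}
\E_\e(f)=\int_{\M_\e}H(\theta_\e,DF)\dV .
\end{equation}

\begin{lemma}\label{lem:coeff}
$|\theta_\e-\theta_0|\le C\e$ on $\M_\e$.
\end{lemma}

\begin{proof}
Fix $T\in\K_\e$ and $o\in T$, and let $|\cdot|_o$ be the constant norm on $\R^2$ given by $\g$ at $o$. For a path within distance $O(\e)$ of $o$, the $\g$-length is $1+O(\e)$ times the $|\cdot|_o$-length of the image under $\chi$. Points $y,z\in T$ are joined by a segment in $T$ of length $O(\e)$, and every shorter path between them is of this kind. Therefore
\begin{equation}\label{eq:dist}
d(y,z)=|\chi(y)-\chi(z)|_o+O(\e^2).
\end{equation}
This proves the claim for $\ell_\e^\fu$. For $\sigma_\e$ it holds because $\nu$ is smooth.

For the norm $|\cdot|_o$, the angle bisectors cut $T$ into three triangles with apex at the incenter, each consisting of the points nearest to its base. They have equal heights, so their relative areas are $\rho^\fu(o)$. The angles of $T$ stay away from $0$ and $\pi$. Hence, by \eqref{eq:dist}, replacing $|\cdot|_o$ by $d$ changes the nearest side only within $O(\e^2)$ of the bisectors, on a set of relative area $O(\e)$. Since $\nu$ and $\rho^\fu$ vary by $O(\e)$ on $T$, the claim for $\rho_\e^\fu$ follows.
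\end{proof}

Thus $\theta_0$ and $\theta_\e$ take values in a fixed compact subset of $(0,\infty)^7$. For $\theta,\theta'$ in that set, and with $N=1+|A|+|B|$,
\begin{gather}
c|A|^2-C\le H(\theta,A)\le C(1+|A|^2),\label{eq:growth}\\
|H(\theta,A)-H(\theta',B)|\le CN\big(|A-B|+N|\theta-\theta'|\big).\label{eq:lip}
\end{gather}
The lower bound in \eqref{eq:growth} uses only the bonds $\fa$ and $\fb$: we have $(t-1)^2\ge t^2/2-1$ and $|A\fa|^2+|A\fb|^2=|A|^2$. The other two bounds follow term by term from \eqref{eq:hyp}, as $|\det A|\le|A|^2$ and $|\det A-\det B|\le CN|A-B|$. Inserting these bounds in \eqref{eq:rep} gives, for the interpolant $F$ of any $f$,
\begin{gather}
\|DF\|_{L^2(\M_\e)}^2\le C\big(1+\E_\e(f)\big),\label{eq:coercive}\\
\Big|\E_\e(f)-\int_{\M_\e}W(dF)\dV\Big|\le C\e\big(1+\|DF\|_{L^2(\M_\e)}^2\big).\label{eq:consistent}
\end{gather}

\section{$\Gamma$-convergence}\label{sec:Gamma}

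Define $I_\e:L^2(\M;\R^2)\to[0,\infty]$ by $I_\e(\iota_\e f)=\E_\e(f)$, and by $I_\e=\infty$ off the range of $\iota_\e$.

\begin{theorem}[Kupferman--Maor]\label{thm:main}
As $\e\to0$, the functionals $I_\e$ $\Gamma$-converge in $L^2(\M;\R^2)$ to
\[
\F(F)=\begin{cases}\displaystyle\int_\M QW(dF)\dV & F\in W^{1,2}(\M;\R^2),\\[1ex] \infty&\text{otherwise},\end{cases}
\]
where, on each fiber, $QW$ is the largest quasiconvex function not exceeding $W$.
\end{theorem}

Let $Y\subset\R^2$ be the open disc of unit area centered at $0$. Recall that a locally bounded Borel function $v$ on $\R^{2\times2}$ is \emph{quasiconvex} if $v(A)\le\int_Yv(A+D\phi)\,dz$ for all $A$ and all $\phi\in W_0^{1,\infty}(Y;\R^2)$. As usual, the choice of the domain $Y$, and hence of a basis of $T_p\M$, is immaterial.

\begin{proposition}[Convergence of minimizers]\label{prop:min}
Suppose that $\E_\e(f_\e)-\inf\E_\e\to0$, and let $c_\e$ be the mean of $\iota_\e f_\e$. Then every sequence $\iota_\e f_\e-c_\e$ with $\e\to0$ has a subsequence converging in $L^2$, every such limit minimizes $\F$, and $\inf\E_\e\to\min\F$.
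\end{proposition}

\subsection{Relaxation in the plane}\label{sec:relax}

Let $\Omega\subset\R^2$ be open and bounded, and let $w:\Omega\times\R^{2\times2}\to[0,\infty)$ satisfy
\begin{equation}\label{eq:w}
w(x,A)\le L(1+|A|^2),\qquad |w(x,A)-w(y,B)|\le LN\big(|A-B|+N|x-y|\big),
\end{equation}
where again $N=1+|A|+|B|$. If $x,y,A,B$ are functions on a finite measure space, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int|w(x,A)-w(y,B)|\le L\|N\|_2\big(\|A-B\|_2+\|N\|_2\|x-y\|_\infty\big).
\end{equation}
Define $\bar w$ by the cell formula
\begin{equation}\label{eq:cell}
\bar w(x,A)=\inf_{\phi\in C_c^\infty(Y;\R^2)}\int_Yw\big(x,A+D\phi(z)\big)\,dz .
\end{equation}
Then $0\le\bar w\le w$, and $\bar w$ is Borel, being an infimum of continuous functions. By \eqref{eq:CS} and density, allowing $\phi\in W_0^{1,2}(Y;\R^2)$ does not change the infimum.

\begin{lemma}\label{lem:lower}
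If $F_n,F\in W^{1,2}(\Omega;\R^2)$, $F_n\to F$ in $L^2$ and $\sup_n\|DF_n\|_2<\infty$, then
\[
\int_\Omega\bar w(x,DF)\,dx\le\liminf_{n\to\infty}\int_\Omega w(x,DF_n)\,dx .
\]
\end{lemma}

\begin{proof}
Fix a compact set $K\subset\Omega$ and $\eta\in C_c^\infty(Y;[0,1])$. Put $u_n=F_n-F$, and choose $h_n\downarrow0$ so slowly that $\|u_n\|_2/h_n\to0$. For $x\in K$ and $z\in Y$ write $y=x+h_nz$, which lies in $\Omega$ for large $n$. We test the formula for $\bar w(x,DF(x))$ with
\[
\phi(z)=\eta(z)\,u_n(x+h_nz)/h_n .
\]
Then $DF(x)+D\phi(z)=DF_n(y)+R_n(x,z)$, where
\[
R_n=\big(DF(x)-DF(y)\big)+\frac{u_n(y)}{h_n}\otimes\nabla\eta(z)-\big(1-\eta(z)\big)Du_n(y).
\]
Estimate the three terms in $L^2(K\times Y)$, integrating first in $x$. The first tends to $0$ by continuity of translations. The second has norm at most $\|\nabla\eta\|_2\|u_n\|_2/h_n\to0$. The third has norm at most $\|1-\eta\|_{L^2(Y)}\|Du_n\|_2$. Thus
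\[
\limsup_{n\to\infty}\|R_n\|_{L^2(K\times Y)}\le C\|1-\eta\|_{L^2(Y)},
\]
with $C$ independent of $\eta$. By \eqref{eq:cell}, \eqref{eq:CS} on $K\times Y$, and Fubini's theorem,
\[
\begin{split}
\int_K\bar w(x,DF)\,dx&\le\int_K\int_Yw\big(x,DF_n(y)+R_n\big)\,dz\,dx\\
&\le\int_Y\int_Kw\big(y,DF_n(y)\big)\,dx\,dz+C'\|1-\eta\|_{L^2(Y)}+o(1),
\end{split}
\]
with $C'$ also independent of $\eta$. For each $z$, the inner integral in the last line is at most $\int_\Omega w(y,DF_n)\,dy$. Now let $n\to\infty$, then $\eta\to1$ in $L^2(Y)$, and then $K\uparrow\Omega$.
\end{proof}

\begin{lemma}\label{lem:upper}
For $F\in W^{1,2}(\Omega;\R^2)$ and $\delta>0$, there is $\psi\in C_c^\infty(\Omega;\R^2)$ with $|\psi|\le\delta$ and
\[
\int_\Omega w(x,DF+D\psi)\,dx\le\int_\Omega\bar w(x,DF)\,dx+\delta .
\]
\end{lemma}

\begin{proof}
Put $q=\bar w(\cdot,DF)\in L^1(\Omega)$ and $\tau=\delta/(1+|\Omega|)$. By Lebesgue's differentiation theorem, at almost every $x$ we have $DF(x+r\,\cdot)\to DF(x)$ in $L^2(Y)$ and $\int_Yq(x+rz)\,dz\to q(x)$ as $r\to0$. At such a point, choose $\phi\in C_c^\infty(Y;\R^2)$ with $\int_Yw(x,DF(x)+D\phi)\,dz<q(x)+\tau$, and set $\psi_{x,r}(y)=r\phi((y-x)/r)$. For all small $r$ we then have $x+r\overline Y\subset\Omega$, $|\psi_{x,r}|\le\delta$, and, by \eqref{eq:CS},
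\[
\int_{x+rY}w(y,DF+D\psi_{x,r})\,dy=r^2\int_Yw\big(x+rz,DF(x+rz)+D\phi(z)\big)\,dz\le\int_{x+rY}(q+\tau)\,dy .
\]
By Vitali's covering theorem, finitely many disjoint discs of this kind cover $\Omega$ up to a set of arbitrarily small measure. Choose them so that the integral of $w(\cdot,DF)$ over this set is at most $\tau$, and let $\psi$ be the sum of the corresponding $\psi_{x,r}$.
\end{proof}

\begin{corollary}\label{cor:cell}
For each $x$, $\bar w(x,\cdot)$ is the largest quasiconvex function not exceeding $w(x,\cdot)$.
\end{corollary}

\begin{proof}
Freeze $x$ and drop it from the notation. By \eqref{eq:cell}, every quasiconvex $v\le w$ satisfies $v\le\bar w$. To see that $\bar w$ is quasiconvex, take $\phi\in W_0^{1,\infty}(Y;\R^2)$ and apply Lemma~\ref{lem:upper} on $Y$ to $F(z)=Az+\phi(z)$. For every $\delta>0$ it gives
\[
\bar w(A)\le\int_Yw(A+D\phi+D\psi)\,dz\le\int_Y\bar w(A+D\phi)\,dz+\delta .\qedhere
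\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

On each piece $\Omega_i$ of \eqref{eq:pieces}, the function $w=\nu W$ satisfies \eqref{eq:w}. This follows from \eqref{eq:growth} and \eqref{eq:lip}, since $\theta_0$ and $\nu$ are Lipschitz on the disc $B_i$. By Corollary~\ref{cor:cell}, $\bar w=\nu\,QW$. The theorem is the conjunction of the next two propositions.

\begin{proposition}[Lower bound]\label{prop:liminf}
Let $\e\to0$ along a sequence, and let $F_\e\to F$ in $L^2(\M;\R^2)$, where $F_\e$ agrees on $\M_\e$ with the interpolant of $f_\e$. Then $\F(F)\le\liminf\E_\e(f_\e)$.
\end{proposition}

\begin{proof}
We may assume that $\E_\e(f_\e)$ has a finite limit. By \eqref{eq:coercive}, $\|DF_\e\|_{L^2(\M_\e)}\le C$. By \eqref{eq:exhaust} and weak compactness, $F$ has a weak gradient with $L^2$ norm at most $C$ on every open set compactly contained in the interior. Hence $F\in W^{1,2}(\M;\R^2)$. For fixed $k$ and small $\e$, the pieces $\Omega_1,\dots,\Omega_k$ lie in $\M_\e$. So \eqref{eq:consistent} and Lemma~\ref{lem:lower} give
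\[
\lim\E_\e(f_\e)\ge\sum_{i\le k}\liminf\int_{\Omega_i}W(dF_\e)\dV\ge\sum_{i\le k}\int_{\Omega_i}QW(dF)\dV .
\]
Let $k\to\infty$.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:limsup}
For every $F\in W^{1,2}(\M;\R^2)$ there are $f_\e$ such that $\iota_\e f_\e\to F$ in $L^2$ and $\limsup\E_\e(f_\e)\le\F(F)$.
\end{proposition}

\begin{proof}
Write $J(G)=\int_\M W(dG)\dV$. Given $\delta>0$, take $k$ so large that the complement of $\Omega_1\cup\dots\cup\Omega_k$ contributes at most $\delta$ to $J(F)$. On each of these $k$ pieces, add to $F$ the correction given by Lemma~\ref{lem:upper} with $\delta/k$. The resulting map $G$ satisfies $|G-F|\le\delta$ and $J(G)\le\F(F)+2\delta$. By \eqref{eq:lip}, $J$ is continuous on $W^{1,2}$. By density there are therefore maps $G_j\in C^\infty(\M;\R^2)$ with
\[
G_j\to F\text{ in }L^2,\qquad\limsup_{j\to\infty}J(G_j)\le\F(F).
\]

For fixed $j$, Taylor's formula on each triangle shows that $\iota_\e(G_j|_{V_\e})$ and its gradient are within $O(\e)$ of $G_j$ and $DG_j$ on $\M_\e$. By \eqref{eq:ext}, these maps are uniformly Lipschitz, hence uniformly bounded, on $\M$. Since $\Vol(\M\setminus\M_\e)\to0$, they converge to $G_j$ in $L^2$. Moreover $\E_\e(G_j|_{V_\e})\to J(G_j)$, by \eqref{eq:consistent} and \eqref{eq:lip}. Take $f_\e=G_{j(\e)}|_{V_\e}$, with $j(\e)\to\infty$ sufficiently slowly.
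\end{proof}

\subsection{Proof of Proposition~\ref{prop:min}}

The energies $\E_\e(f_\e)$ are bounded, because $\E_\e(0)\le C$. By \eqref{eq:coercive}, \eqref{eq:ext} and the Poincar\'e inequality, $\iota_\e f_\e-c_\e$ is bounded in $W^{1,2}$, and Rellich's theorem provides the subsequences. Subtracting a constant does not change $\E_\e$. So, along a subsequence with limit $F$, Propositions~\ref{prop:liminf} and~\ref{prop:limsup} give
\[
\F(F)\le\liminf(\inf\E_\e)\le\limsup(\inf\E_\e)\le\inf\F .
\]
Equality must hold throughout, which proves the remaining claims.\qed

\section{Properties of the limit}\label{sec:limit}

The rigidity of the limit \cite[Proposition~5.1]{KM18} also has a short proof, which avoids the geometric rigidity theorem of \cite{FJM02}. The function $P$ below comes from \v{S}ilhav\'y's formula for the envelope of the squared distance to $\SO(2)$ \cite{Sil01}, a route suggested in a remark in \cite{KM18}.

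\begin{proposition}\label{prop:rigid}
Assume in addition, as in \cite{KM18}, that $\Phi(1)=\Psi(1)=0$ and $\Psi(t)\ge c\sqrt{|t|}$ for $t<0$. Then:
\begin{enumerate}
\item $QW(RA)=QW(A)$ for all $R\in\SO(2)$.
\item $QW(A)\ge c\dist^2(A,\SO(\g,\euc))$, and $QW$ vanishes exactly on $\SO(\g,\euc)$.
\item If $\g$ is not flat, then $\min\F>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. This holds for $W$, and passes to $QW$ on replacing $\phi$ by $R\phi$ in \eqref{eq:cell}.

2. Here we write $A$ in an oriented $\g$-orthonormal basis. Let $s_1\ge s_2$ be its singular values, let $\Delta(A)=\dist^2(A,\SO(2))$, and let $m=\max_\fu\big||A\fu|/|\fu|_\g-1\big|$, so that $m^2\le CW(A)$. The quadratic form $A^TA-I$ is determined by its values at $\fa$, $\fb$ and $\fa+\fb$, each of which is at most $Cm(1+s_1)$ in modulus. Hence $|s_i^2-1|\le Cm(1+s_1)$ for $i=1,2$. This gives $|s_1-1|\le Cm$. It also gives $|s_2-1|\le Cm$ if $m\le1$; if $m>1$, use $|s_2-1|\le1+s_1$. When $\det A<0$, we have $s_2\le|\det A|^{1/2}\le CW(A)$. Therefore
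\[
\Delta(A)=(s_1-1)^2+(s_2-1)^2+4s_2\mathbf 1_{\{\det A<0\}}\le CW(A).
\]

The function $t(A)=\max_{R\in\SO(2)}\langle A,R\rangle=(|A|^2+2\det A)^{1/2}$ is convex, and $\Delta=|A|^2-2t+2=(t-1)^2+1-2\det A$. Put
\[
P(A)=(t-1)_+^2+1-2\det A .
\]
This is quasiconvex, by Jensen's inequality and the identity $\int_Y\det(A+D\phi)\,dz=\det A$. For $t\ge1$ we have $P=\Delta$. For $t<1$, the inequality $4\det A\le t^2$ gives $P\ge1-t^2/2\ge(1-t)^2=\Delta-P$. So $\Delta/2\le P\le\Delta\le CW$ everywhere, and $QW\ge P/C\ge\Delta/(2C)$. Conversely, $0\le QW\le W=0$ on $\SO(\g,\euc)$.

3. The minimum is attained, by Proposition~\ref{prop:min}. If $\F(F)=0$, then $dF\in\SO(\g,\euc)$ almost everywhere, so $dF^2=\star\,dF^1$ for the Hodge star of $\g$. Both components of $F$ are then weakly harmonic, hence smooth in the interior. Thus $F$ is a local isometry there, and $\g$ is flat.
\end{proof}

\section{Discussion: scope of the argument}\label{sec:discussion}

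\paragraph{The boundary layer}
Proposition~\ref{prop:liminf} places no condition on $F_\e$ outside $\M_\e$. Proposition~\ref{prop:limsup} needs only that the extended interpolants of a smooth map remain bounded. Theorem~\ref{thm:main} therefore also holds if interpolants are simply extended by zero, and in that form it requires no operator satisfying \eqref{eq:ext}.

\paragraph{Other models}
Section~\ref{sec:relax} makes no use of the lattice, and its proofs work in any dimension. The discrete energy enters the $\Gamma$-convergence argument only through \eqref{eq:coercive} and \eqref{eq:consistent}. Quadratic growth from above is essential to the argument, so volume terms that blow up as the determinant tends to zero are not covered, just as in \cite{KM18}.

\end{document}
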